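\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}{\langle\omega\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\title{Exact Equidistribution Rates, the Schottky Locus,\\ and the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact equidistribution exponent for the averages of $Sp(2g,\ZZ)$ automorphic functions attached to the boundary components of the Siegel space, in every genus $g$ and every codimension $r$. For $r=1,2$ we prove the same asymptotic formula, with the same exact exponent, for compactly supported integrands on the moduli space of Riemann surfaces of any genus $g\ge2$. Each case gives a statement equivalent to the Riemann hypothesis. For $r\ge2$ the zeros of the zeta function become visible only after finitely many secondary terms are subtracted.
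\end{abstract}

\section{Introduction}

A closed horocycle of length $1/v$ spreads uniformly over the modular surface as $v\to0$, at a speed governed by
\[
\Theta=\sup\{\Re\rho:\ \zeta^*(\rho)=0\},\qquad \zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s).
\]
Zagier \cite{Za} showed that an error $O(v^{3/4-\eps})$ for all smooth test functions is equivalent to the Riemann hypothesis $\Theta=1/2$ (see also \cite{Sa}). Cacciatori and Cardella \cite{CC1,CC2} carried this over to $\cA_g=Sp(2g,\ZZ)\backslash\HH_g$. For the average which reduces $\HH_g$ to $\HH_{g-1}$, called the codimension one reduction, they found the exponent $g-\Theta/2$.

Two problems are posed at the end of \cite{CC1}. One is to treat the reduction of $\HH_g$ to $\HH_{g-r}$ for $r>1$, where the Eisenstein series has further poles. The other is to find equidistribution theorems for integrands defined only on the moduli space $\cM_g$ of Riemann surfaces. This is where closed string amplitudes live, and for $g\ge4$ its image in $\cA_g$, the Schottky locus, has measure zero. The second problem is raised again in \cite{CC3}. Later work extended the Rankin--Selberg method to integrands of polynomial growth for $g\le3$ \cite{FP}, gave analogues of Zagier's criterion for Hilbert modular groups \cite{Es}, and proved power savings for horospheres in higher rank \cite{DKL,Ed,DP}. We know of no earlier solution of either problem.

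In this paper we address both. To a density $\omega$ on $\cA_g$ or $\cM_g$ we attach a codimension $r$ average $\av_r(v)$, and we prove that
\begin{equation}\label{main}
\av_r(v)=M_\omega(v)+O\big(v^{\alpha_{g,r}-\eps}\big),\qquad v\to0,
\end{equation}
where
\begin{equation}\label{alpha}
\alpha_{g,r}=
\begin{cases}
g-\Theta/2, & r=1,\\[2pt]
(r+1)/2-\Theta/2, & 3r=2g+1,\\[2pt]
\big(g+1-[r/2]\big)/2-\Theta/4, & \text{otherwise.}
\end{cases}
\end{equation}
The main term $M_\omega$ is an explicit multiple of $\int\omega$, plus finitely many secondary terms when $r\ge2$. On $\cA_g$ the formula holds for all $r$. On $\cM_g$ it holds for $r=1,2$ in every genus, and for $r=3$ away from a proper subvariety. In all these cases we show unconditionally that the exponent cannot be improved. In particular, every smooth compactly supported density on $\cM_g$ satisfies
\begin{equation}\label{schottky}
\int_{\cM_g}\omega=2\zeta^*(2g)\,\av_1(v)+O\big(v^{g-\Theta/2-\eps}\big).
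\end{equation}
So nothing is lost in the rate on passing from $\cA_g$ to $\cM_g$, although $\cM_g$ carries no unipotent flow.

The overall scheme, unfolding followed by Mellin inversion, is that of \cite{Za,CC1}. Two further steps make it work on $\cM_g$. The usual integration by parts with the invariant Laplacian is not available on a subvariety. We replace it by a non-stationary phase argument, which for $r=1$ rests on the fact that a nonzero abelian differential has a nonzero square. For the lower bound, we show that no leading polar coefficient of the Eisenstein series vanishes identically on the Schottky locus. The continuation of these series is in \cite{La,Ya}, and their real poles in the right half-plane were found by Hegde \cite{He}.

We prove nothing about $\Theta$ itself. Recent preprints announce $\Theta\le7/8$ \cite{OA} and even $\Theta=1/2$ \cite{Liu}. We have not checked them and do not use them, but any such result can be inserted in (\ref{alpha}).

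Section 2 derives the results, which are collected in the theorem of Section \ref{sec:rates}. The appendix contains a growth estimate and examples in low genus.

\section{Equidistribution theorems}

Let $\Gamma_g=Sp(2g,\ZZ)$. For $\tau\in\HH_g$ put $Y=\Im\tau$. We use the Iwasawa coordinates of \cite{CC1},
\begin{equation}\label{iwasawa}
\tau=W+iU\,\mathrm{diag}(v_1,\dots,v_g)\,U^t,\qquad
d\mu=dW\,dU\prod_{i=1}^g v_i^{\,i-g-2}dv_i ,
\end{equation}
with $W$ real symmetric and $U$ upper unitriangular. Throughout, $1\le r\le g$ and
\[
n=g-r,\qquad m=\min(r,2n+1),\qquad \kappa=g-\frac{r-1}{2}=\frac{r+2n+1}{2}.
\]

For row vectors $\xi=(c,d)$ and $\xi'=(c',d')$ in $\RR^{2g}$ set
\[
H_\tau(\xi,\xi')=(c\tau+d)\,Y^{-1}(c'\bar\tau+d')^t .
\]
The real part of $H_\tau$ is positive definite, and its imaginary part is the symplectic form $cd'^t-dc'^t$. Moreover $H_{\gamma\tau}(\xi,\xi')=H_\tau(\xi\gamma,\xi'\gamma)$ for $\gamma\in Sp(2g,\RR)$. By a \emph{frame} we mean a basis $\xi=(\xi_1,\dots,\xi_r)$ of an isotropic subspace, and we put
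\[
D_\xi(\tau)=\det\big(H_\tau(\xi_k,\xi_l)\big)>0 .
\]
If $\xi$ is a basis of a lattice $L$, we write $D_L$.

The primitive isotropic sublattices $L\subset\ZZ^{2g}$ of rank $r$ form a single $\Gamma_g$-orbit. The lattice $L_0$ spanned by $(0,e_1),\dots,(0,e_r)$ has $1/D_{L_0}=v_1\cdots v_r$. The Eisenstein series $E_{g,r}$ of \cite{CC1} is therefore
\[
E(\tau,s)=\sum_L D_L(\tau)^{-s},\qquad \Re s>\kappa .
\]
It has moderate growth in $\tau$, and $\Delta E=rs(s-\kappa)E$ for the invariant Laplacian $\Delta$.

We consider two classes of integrands.
\begin{itemize}
\item[(A)] $\omega=f\,d\mu$ on $\cA_g$, with $r$ arbitrary. The function $f$ is smooth, and on Siegel's fundamental domain $f$ and all its covariant derivatives are $O((\det Y)^{-N})$ for every $N$.
\item[(M)] $\omega$ is a smooth compactly supported density on the orbifold $\cM_g$, $g\ge2$. Either $r\le2$, or $r=3$ and the support consists of Petri general curves.
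\end{itemize}
A curve is Petri general if $H^0(\mathcal L)\otimes H^0(K\otimes\mathcal L^{-1})\to H^0(K)$ is injective for all line bundles $\mathcal L$. This holds on a dense Zariski open subset of $\cM_g$ \cite{Gi}. In case (M), $\tau$ is the period matrix. A partition of unity gives a smooth compactly supported density $\tilde\omega$ on the Teichm\"uller space $\cT_g$ which pushes forward to $\omega$, and whose support lies over that of $\omega$.

In both cases we define $\av_r$ as the continuous function such that
\begin{equation}\label{defav}
\int_0^\infty\psi(v)\,\av_r(v)\,v^{-\kappa}\,\frac{dv}{v}=\int\sum_L\psi\big(1/D_L(\tau)\big)\,\omega
\qquad\text{for all }\psi\in C_c(0,\infty).
\end{equation}

In case (A), unfold the right side and rescale $v_1,\dots,v_r$ by a common factor. With $v=v_1\cdots v_r$, (\ref{iwasawa}) becomes $d\mu=v^{-\kappa}\frac{dv}{v}d\nu$, where $\nu$ is independent of $v$ and has finite mass modulo the stabilizer of $L_0$. Hence $\av_r(v)=\int f\,d\nu$, taken over the closed horosphere $v_1\cdots v_r=v$. For $r=1$ this is, up to the normalization of $\nu$, the average studied in \cite{CC1,CC2}.

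In case (M) we can also unfold, because the mapping class group surjects onto $\Gamma_g$. This gives
\begin{equation}\label{levelset}
\av_r(v)=v^\kappa\int_{\{v_1\cdots v_r=v\}}\frac{\omega}{|d\log(v_1\cdots v_r)|},
\end{equation}
where the level set is taken in $\cT_g$ modulo the stabilizer of $L_0$. We check in Section \ref{sec:schottky} that this is a smooth function of $v$.

By (\ref{defav}), the Rankin--Selberg transform of $\omega$ is an absolutely convergent Mellin transform,
\begin{equation}\label{mellin}
I_\omega(s):=\int E(\tau,s)\,\omega=\int_0^\infty\av_r(v)\,v^{s-\kappa}\,\frac{dv}{v},\qquad \Re s>\kappa .
\end{equation}
We now find its poles and show that it decays on vertical lines.

\subsection{Poles of the Eisenstein series and zeros of the zeta function}\label{sec:poles}

The dressing factor of \cite{Ya}, as quoted in \cite{CC1}, has superfluous zeros when $r>2n+1$. A sharp rate requires the smaller product
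\begin{equation}\label{Z}
Z(s)=\prod_{j=0}^{m-1}\zeta^*(2s-j)\prod_{a=1}^{[r/2]}\zeta^*(4s-2n-2a).
\end{equation}
We read it off from the constant term. Cancellations of the kind used below are familiar from the theory of Weng's zeta functions \cite{Ko,KKS}.

The positive coroots $\beta$ of $Sp(2g)$ are $e_i\pm e_j$ ($i<j$) and $e_i$. The simple ones are $e_i-e_{i+1}$ and $e_g$, and the Weyl group consists of the signed permutations. Let $\delta=(g,\dots,1)$ and $\vec v^{\,\lambda}=\prod v_i^{\lambda_i}$. With $B$ the Borel subgroup, put
\[
E_B(\tau,\lambda)=\sum_{\gamma\in(\Gamma_g\cap B)\backslash\Gamma_g}\vec v(\gamma\tau)^{(\lambda+\delta)/2},
\qquad
c_w(\lambda)=\prod_{\beta>0,\ w\beta<0}\frac{\zeta^*(\lambda\cdot\beta)}{\zeta^*(1+\lambda\cdot\beta)} .
\]
The \emph{constant term} of an automorphic function is its average over all the coordinates $U,W$. We use three standard facts from \cite{La} and \cite[I.2, I.3, IV.1]{MW}; for the second see also \cite{GMRV}.
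\begin{itemize}
\item[(E1)] $E_B$ converges absolutely when $\Re\lambda\cdot\beta>1$ for all simple $\beta$, and it continues meromorphically. It satisfies $E_B(\tau,\lambda)=c_w(\lambda)E_B(\tau,w\lambda)$, and its constant term is $\sum_wc_w(\lambda)\vec v^{\,(w\lambda+\delta)/2}$.
\item[(E2)] $E_B(\tau,-\delta)=1$, and $E(\tau,s)=E_B(\tau,\lambda_s)$ for $\lambda_s=2s(e_1+\dots+e_r)-\delta$.
\item[(E3)] The leading Laurent coefficient $F$ of $E(\cdot,s)$ at any point is an automorphic form whose constant term $F_0$ is nonzero. If $b_1>\dots>b_g>0$, then at $\tau=i\,\mathrm{diag}(e^{b_1T},\dots,e^{b_gT})$ one has $F-F_0=O(e^{-NT})$ for every $N$ as $T\to\infty$.
\end{itemize}

Call $(e_1+\dots+e_r)\cdot\beta\in\{0,1,2\}$ the \emph{level} of a positive coroot. At level zero $\lambda_s\cdot\beta$ is a negative integer. The corresponding factor of $c_w$ is then finite, and it vanishes if $\beta$ is simple. So the only $w$ which contribute are those keeping all level zero coroots positive. Fix such a $w$.

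Let $f_1,\dots,f_{2n+1}$ be the list $-e_{r+1},\dots,-e_g,0,e_g,\dots,e_{r+1}$. We label the coroots of positive level by cells $(a,b)$, each with a height $h$:
\[
\begin{array}{lllll}
\text{level 1:}& e_{r+1-a}+f_b, & 1\le a\le r,\ 1\le b\le 2n+1, & h=a+b-1, & \lambda_s\cdot\beta=2s-h,\\[2pt]
\text{level 2:}& e_{r+1-a}+e_{r+1-b}, & 1\le a<b\le r, & h=a+b, & \lambda_s\cdot\beta=4s-2n-h.
\end{array}
\]
Let $N_k(h)$ count the cells of level $k$ and height $h$ with $w\beta<0$. Then
\begin{equation}\label{cw}
c_w(\lambda_s)=\prod_{h\ge0}\zeta^*(2s-h)^{N_1(h)-N_1(h+1)}\,\zeta^*(4s-2n-h)^{N_2(h)-N_2(h+1)} .
\end{equation}
Lowering $a$ or $b$ by one, within the allowed range, subtracts a simple coroot of level zero. It therefore preserves the condition $w\beta<0$. Each of the two moves thus injects the counted cells of height $h+1$ into those of height $h$, with at most one exception.
\begin{itemize}
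\item At level one, the exception for lowering $b$ is $(h+1,1)$, which requires $h\le r-1$. For lowering $a$ it is $(1,h+1)$, which requires $h\le2n$.
\item At level two, the exception for lowering $b$ is $(h/2,h/2+1)$, which requires $h\ge2$ to be even. For lowering $a$ it is $(1,h)$, which requires $h\le r$.
\end{itemize}
So every exponent in (\ref{cw}) is at least $-1$, and $-1$ can occur only for the factors of (\ref{Z}). Hence $Z(s)c_w(\lambda_s)$ is holomorphic off the real axis. By (E3), so is $Z(s)E(\tau,s)$.

Now let $w_0$ send $e_i$ to $-e_{r+1-i}$ for $i\le r$ and fix the other $e_i$. It makes exactly the coroots of positive level negative, and $w_0\lambda_s=\lambda_{\kappa-s}$. For this element $N_1(h)=\min(h,m,2\kappa-h)$ when $0\le h\le2\kappa$, and $N_2(h)=N_2(2r+2-h)=[(h-1)/2]$ when $1\le h\le r+1$. Inserting these values in (\ref{cw}) and using $\zeta^*(u)=\zeta^*(1-u)$ gives
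\begin{equation}\label{fe}
c_{w_0}(\lambda_s)=\frac{Z(\kappa-s)}{Z(s)},\qquad Z(s)E(\tau,s)=Z(\kappa-s)E(\tau,\kappa-s).
\end{equation}
Since $E(\tau,0)=1$, we recover the known simple pole at $s=\kappa$, with residue
\begin{equation}\label{C}
C_{g,r}=\frac{1}{2Z(\kappa)}\prod_{j=2}^{m}\zeta^*(j)\prod_{a=1}^{[r/2]}\zeta^*(2n+2a+1).
\end{equation}

Let $s_0$ be a zero of $Z$. It is not real, and $\Re s_0<\kappa/2$ because $m\le\kappa$ and $2n+2[r/2]+1\le2\kappa$. Thus $Z(\kappa-s_0)\neq0$, and $c_{w_0}(\lambda_s)$ has a pole at $s_0$ of the same order as the zero. The $2g$ numbers $\pm(\lambda_{s_0})_i$ are distinct, so the monomials $\vec v^{\,(w\lambda_{s_0}+\delta)/2}$ are linearly independent. The pole therefore cannot cancel in the constant term. We conclude that
\begin{equation}\label{poles}
\text{the non-real poles of $E(\cdot,s)$ are exactly the zeros of $Z(s)$, with the same orders.}
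\end{equation}

Let $\sigma_0$ be the supremum of their real parts. The two products in (\ref{Z}) contribute
\[
\sigma_1=\frac{\Theta+m-1}{2},\qquad \sigma_2=\frac{\Theta+2n+2[r/2]}{4},
\]
the second only for $r\ge2$. We have $4(\sigma_1-\sigma_2)=\Theta+2k$, where
\[
k=m-1-n-[r/2]=\tfrac{r-1}{2}-[r/2]-\tfrac12|r-1-2n| .
\]
The integer $k$ vanishes if $r=2n+1$, that is if $3r=2g+1$, and it is negative otherwise. So $\sigma_0=\sigma_1$ if $r=1$ or $3r=2g+1$, and $\sigma_0=\sigma_2$ in all other cases. Comparison with (\ref{alpha}) gives
\[
\kappa-\sigma_0=\alpha_{g,r}.
\]

We also need a growth estimate, which is proved in Appendix \ref{app:growth}. There is a nonzero polynomial $p$ with only real zeros such that, for each $\eps>0$,
\begin{equation}\label{growth}
|p(s)E(\tau,s)|\le C(1+|s|)^{A}E(\tau,\kappa+1),\qquad \sigma_0+\eps\le\Re s\le\kappa+1,
\end{equation}
with $C$ and $A$ independent of $\tau$.

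\subsection{Rankin--Selberg transforms on the Schottky locus}\label{sec:schottky}

Our next aim is the estimate
\begin{equation}\label{decay}
I_\omega(\sigma+it)=O(|t|^{-N})\quad\text{for every }N,\qquad \sigma_0+\eps\le\sigma\le\kappa+1,\quad|t|\ge1 .
\end{equation}
In case (A), Green's identity gives $I_{(\Delta^kf)d\mu}(s)=(rs(s-\kappa))^kI_{fd\mu}(s)$ for $\Re s>\kappa$, and hence by continuation. Together with (\ref{growth}) this proves (\ref{decay}). Case (M) needs a different argument.

\paragraph{Absence of critical points.}
We claim that for every real frame $\xi$, the function $\log D_\xi$ on $\cT_g$ has no critical point in the support of $\tilde\omega$.

Fix a marked surface $\Sigma$, with normalized abelian differentials $\varpi_1,\dots,\varpi_g$ and period matrix $\tau$. A change of basis multiplies $D_\xi$ by a constant, so we may assume that $\xi$ is orthonormal for $H_\tau$. Write $\xi_k=(c_k,d_k)$ and put
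\[
\eta_k=(c_k\bar\tau+d_k)Y^{-1},\qquad \phi_k=\sum_j(\eta_k)_j\,\varpi_j .
\]
The bilinear relations give $\frac i2\int_\Sigma\phi_k\wedge\bar\phi_l=\overline{H_\tau(\xi_k,\xi_l)}$. So the $\phi_k$ are orthonormal, and in particular linearly independent over $\mathbb C$. From $\partial Y=d\tau/2i$ and $2ic_kY-(c_k\tau+d_k)=-(c_k\bar\tau+d_k)$ we obtain
\[
\partial H_\tau(\xi_k,\xi_l)=\tfrac i2\,\eta_k\,d\tau\,\eta_l^t .
\]
The holomorphic cotangent space of $\cT_g$ at $\Sigma$ is $H^0(\Sigma,K^2)$. Rauch's formula \cite{Ra} says that $d\tau_{ij}$ is a fixed nonzero multiple of $\varpi_i\varpi_j$. Taking the trace, we find at $\Sigma$
\begin{equation}\label{rauch}
\partial\log D_\xi=\mathrm{const}\cdot(\phi_1^2+\dots+\phi_r^2),\qquad \mathrm{const}\ne0 .
\end{equation}
This is the variation formula for the Hodge norm used in Teichm\"uller dynamics \cite{Fo}.

For $r=1$ the right side is nonzero. For $r=2$ it is a multiple of $(\phi_1+i\phi_2)(\phi_1-i\phi_2)$, a product of nonzero differentials. For $r=3$, suppose that it vanishes, and put $\phi=\phi_1+i\phi_2$ and $x=\phi_3/\phi$. The function $x$ is not constant, and $\phi$, $x\phi$ and $x^2\phi=-\phi_1+i\phi_2$ are holomorphic. Let $\mathcal L$ be the line bundle of the polar divisor of $x$. Then $1,x\in H^0(\mathcal L)$ and $\phi,x\phi\in H^0(K\otimes\mathcal L^{-1})$. The nonzero tensor $1\otimes x\phi-x\otimes\phi$ maps to zero in $H^0(K)$, so $\Sigma$ is not Petri general. This proves the claim.

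It follows that each $\log D_L$ pushes $\tilde\omega$ forward to a smooth density on $\RR$. Only finitely many $D_L$ take a value below a given bound on the support of $\tilde\omega$. Hence (\ref{defav}) defines a smooth function $\av_r$.

\paragraph{Decay on vertical lines.}
The series for $E$ diverges in the region of interest, so we cannot integrate by parts term by term. Instead we reproduce $E$ by a point-pair invariant in the sense of Selberg \cite{Se}, chosen to be a superposition of powers of the $D_\xi$.

Let $O(\tau)$ be the set of $H_\tau$-orthonormal frames. The stabilizer $K_\tau\simeq U(g)$ of $\tau$ acts transitively on it. With $d\xi$ the invariant probability measure, define
\[
\Phi_s(\tau,\tau')=\int_{O(\tau)}D_\xi(\tau')^{-s}\,d\xi .
\]
This function is invariant under the diagonal action of $Sp(2g,\RR)$. It is also symmetric, since the geodesic symmetry at the midpoint exchanges $\tau$ and $\tau'$. For any frame, transitivity gives
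\[
\int_{K_\tau}D_\xi(k\tau')^{-s}dk=D_\xi(\tau)^{-s}\,\Phi_s(\tau,\tau').
\]
Summing over $L$ and continuing in $s$, we get
\begin{equation}\label{mean}
\int_{K_\tau}E(k\tau',s)\,dk=E(\tau,s)\,\Phi_s(\tau,\tau').
\end{equation}

Let $\chi(\tau,\tau')\ge0$ be a smooth function of the distance, equal to $1$ up to distance $1$ and to $0$ beyond distance $2$. Integrating (\ref{mean}) against $\chi\overline{\Phi_s}$ gives
\begin{equation}\label{repro}
\int_{\HH_g}(\chi\overline{\Phi_s})(\tau,\tau')\,E(\tau',s)\,d\mu(\tau')=J(s)E(\tau,s),
\qquad J(s)=\int_{\HH_g}\chi\,|\Phi_s|^2\,d\mu(\tau').
\end{equation}
For $\xi\in O(\tau)$ we have $|\log D_\xi(\tau')|\le C\,\mathrm{dist}(\tau,\tau')$. Therefore $|\Phi_s-1|\le\frac12$ on a ball of radius $c/(1+|s|)$ about $\tau$, and
\begin{equation}\label{Jlower}
J(s)\ge c'(1+|s|)^{-g(g+1)} .
\end{equation}
Now integrate (\ref{repro}) against $\tilde\omega$ and use the symmetry of $\Phi_s$. For $s=\sigma+it$ the result is
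\[
J(s)I_\omega(s)=\int_{\HH_g}d\mu(\tau')\,E(\tau',s)\int_{O(\tau')}d\xi
\int_{\cT_g}e^{it\log D_\xi(\tau)}\,D_\xi(\tau)^{-\sigma}\chi(\tau,\tau')\,\tilde\omega .
\]
The pairs $(\tau',\xi)$ which contribute lie in a compact set independent of $s$. For each of them the phase $\log D_\xi$ has no critical point on the support of $\tilde\omega$. Repeated integration by parts shows that the innermost integral is $O(|t|^{-N})$ for every $N$, uniformly in $\tau'$, $\xi$ and $\sigma$. By (\ref{growth}) and (\ref{Jlower}), the other factors cost only a fixed power of $|t|$. This proves (\ref{decay}) in case (M).

\paragraph{The poles survive restriction.}
Let $F$ be the leading Laurent coefficient of $E(\cdot,s)$ at a pole. We claim that
\begin{equation}\label{nonvan}
\text{$F$ does not vanish identically on any nonempty open subset of $\cA_g$ or of $\cM_g$.}
\end{equation}
By (E1)--(E3), $F_0$ is a nonzero finite sum of monomials $\vec v^{\,\lambda}$ multiplied by polynomials in the $\log v_i$. For generic $b_1>\dots>b_g>0$, its restriction to $v_i=e^{b_iT}$ is a nonzero exponential polynomial in $T$. Such a function is not $O(e^{-NT})$ for every $N$. By (E3), $F$ is thus nonzero at some diagonal period matrix.

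A diagonal period matrix is a limit of period matrices of smooth surfaces, obtained by pinching separating cycles until a chain of $g$ elliptic curves is left \cite[Ch.~III]{Fa}. By continuity, $F$ is not identically zero on $\cT_g$. As an eigenfunction of $\Delta$, $F$ is real analytic on $\HH_g$, and hence on $\cT_g$. Both spaces are connected, and (\ref{nonvan}) follows.

\subsection{Exact convergence rates and the Riemann hypothesis}\label{sec:rates}

Define the main term as a sum over the finitely many real poles of $E$ in $[0,\kappa]$,
\begin{equation}\label{M}
M_\omega(v)=\sum_{s_0\in[0,\kappa]}\Res_{s=s_0}\ v^{\kappa-s}I_\omega(s).
\end{equation}
The pole at $\kappa$ contributes $C_{g,r}\int\omega$. Since $\av_r$ is continuous, (\ref{mellin}) and (\ref{decay}) give
\[
\av_r(v)=\frac1{2\pi i}\int_{\Re s=\kappa+1}v^{\kappa-s}I_\omega(s)\,ds .
\]
Move the contour to $\Re s=\sigma_0+\eps$, with $\eps$ small and $p(\sigma_0+\eps)\neq0$. This is allowed by (\ref{decay}), and by (\ref{poles}) only real poles are crossed. The new integral is $O(v^{\kappa-\sigma_0-\eps})$, and so is any term of (\ref{M}) whose pole was not crossed. This proves (\ref{main}).

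For the converse, fix a closed coordinate ball $\mathcal B$ in the manifold part of $\cA_g$ or $\cM_g$. In case (M) with $r=3$, take it inside the Petri general locus. The smooth real densities supported in $\mathcal B$ form a Fr\'echet space. For each pole of $E$, with leading coefficient $F$, the condition $\int F\omega\neq0$ is open and, by (\ref{nonvan}), dense. There are countably many poles. By Baire's theorem all these conditions hold on a dense $G_\delta$ set, whose elements we call \emph{generic}. For generic $\omega$, $I_\omega$ has the same poles as $E$, with the same orders.

Suppose that $\av_r-M_\omega=O(v^a)$ for a generic $\omega$. Split (\ref{mellin}) as
\begin{equation}\label{split}
I_\omega(s)=\int_1^\infty\av_r\,v^{s-\kappa}\frac{dv}v+\int_0^1M_\omega\,v^{s-\kappa}\frac{dv}v+\int_0^1\big(\av_r-M_\omega\big)v^{s-\kappa}\frac{dv}v .
\end{equation}
The first term is entire, the second is rational with real poles, and the third is holomorphic for $\Re s>\kappa-a$. By (\ref{poles}), $Z$ has no zero in that half-plane. Hence $a\le\kappa-\sigma_0=\alpha_{g,r}$. Since (\ref{alpha}) is strictly decreasing in $\Theta$, we have proved the following.

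\begin{theorem}
Let $\omega$ and $r$ be as in \textup{(A)} or \textup{(M)}, and let $\alpha_{g,r}$ be given by \textup{(\ref{alpha})}.
\begin{enumerate}
\item For every $\eps>0$, $\av_r(v)=M_\omega(v)+O(v^{\alpha_{g,r}-\eps})$ as $v\to0$. In particular $\av_r(v)\to C_{g,r}\int\omega$.
\item For generic $\omega$, the error is not $O(v^a)$ for any $a>\alpha_{g,r}$.
\item Let $\alpha^*_{g,r}$ be the value of \textup{(\ref{alpha})} at $\Theta=1/2$. The Riemann hypothesis implies that the error is $O(v^{\alpha^*_{g,r}-\eps})$ for all $\omega$ and all $\eps>0$. Conversely, if this bound holds for all $\eps>0$, for one pair $(g,r)$ and one generic $\omega$, then the Riemann hypothesis is true.
\end{enumerate}
\end{theorem}

\paragraph{The secondary terms.}
We can make $M_\omega$ explicit by using \cite[Theorem 1]{He}. That theorem gives the poles of $E$ in $\Re s\ge\kappa/2$, with their orders, as follows. Decompose the level $k$ part of the dual nilradical under the principal $\mathfrak{sl}_2$ of the dual Levi factor. Each summand $S^\ell$, the $\ell$-th symmetric power of the standard representation, contributes one pole at $k(2s-\kappa)=1+\ell/2$. Here the two levels are
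\[
S^{r-1}\otimes S^{2n}=\bigoplus_{j=0}^{m-1}S^{2\kappa-2-2j},\qquad
\Lambda^2S^{r-1}=\bigoplus_{a=1}^{[r/2]}S^{2r-4a}.
\]
So the poles are at $s=\kappa-j/2$, with $j$ in
\[
\mathcal J_1=\{0,\dots,m-1\}\qquad\text{or}\qquad \mathcal J_2=\{n+1,\dots,n+[r/2]\}.
\]
They are double if $j$ lies in both sets, and simple otherwise. There is no real pole with $s<\kappa/2$. Indeed, in (\ref{fe}) the factor $Z(\kappa-s)$ is then finite, and each pole $s=j/2$ of $E(\tau,\kappa-s)$ is matched by a pole of $Z(s)$. Therefore
\begin{equation}\label{Mexplicit}
M_\omega(v)=C_{g,r}\int\omega+\sum_{0\neq j\in\mathcal J_1\cup\mathcal J_2}c_j(\omega)\,v^{j/2}+\sum_{j\in\mathcal J_1\cap\mathcal J_2}c_j'(\omega)\,v^{j/2}\log v .
\end{equation}

For $r=1$ both sums are empty and $C_{g,1}=1/(2\zeta^*(2g))$, which gives (\ref{schottky}). For $r\ge2$, the index $j=1$ lies in exactly one of the two sets, so $c_1(\omega)\ne0$ for generic $\omega$. The distance of $\av_r(v)$ from its limit then has exact order $v^{1/2}$, whatever the value of $\Theta$. The criterion of \cite{CC1} thus extends to higher codimension only after the secondary terms are subtracted.

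\paragraph{The role of $\eps$.}
The codimension one estimate is written in \cite{CC1,CC2} without $\eps$. If the error is $O(v^{\alpha_{g,r}})$ for a generic $\omega$, the last term of (\ref{split}) is $O(1/(\Re s-\sigma_0))$. By (\ref{poles}), every zero of $\zeta$ with real part $\Theta$ is then simple. Under the Riemann hypothesis, removing $\eps$ would therefore prove that all the zeros are simple.

\paragraph{Averages over a window.}
The restrictions in (M) can be dropped from the upper bound if one also smooths in $v$. Let $r$ be arbitrary, and let $\omega$ be any complex measure on $\cM_g$ with $\int E(\tau,\kappa+1)|\omega|<\infty$. For $\psi\in C_c^\infty(0,\infty)$ with Mellin transform $\hat\psi$,
\[
v^\kappa\int\sum_L\psi(vD_L)\,\omega=\frac1{2\pi i}\int_{\Re s=\kappa+1}\hat\psi(s)\,v^{\kappa-s}I_\omega(s)\,ds .
\]
Now (\ref{growth}) and the rapid decay of $\hat\psi$ replace (\ref{decay}). The left side equals the sum of the residues at the real poles, plus $O(v^{\alpha_{g,r}-\eps})$.

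\section{Conclusions and perspectives}

We have found the exact equidistribution exponent on $\cA_g$ in every codimension, and shown that in codimensions one and two it is unchanged on the Schottky locus. For closed strings, (\ref{schottky}) applies in any genus to an amplitude written as a smooth density on $\cM_g$ with a smooth cutoff near the boundary. It expresses the amplitude as a limit of integrals over the surfaces on which one homology class has squared Hodge norm $1/v$. This is a formula of the kind sought in \cite{CC1,CC3}. We have not established the interpretation proposed in \cite{CC3}, as a sum of two-point amplitudes of genus $g-1$.

Two questions remain. Physical integrands do not have compact support, and removing the cutoff will in general require a renormalization like that of \cite{FP}. Also, for $r\ge4$, and for $r=3$ at curves which are not Petri general, we control only the windowed average on $\cM_g$. By (\ref{rauch}) the obstruction is the equation $\sum\phi_k^2=0$, which is the conformality condition in the Weierstrass representation of a minimal surface in $\RR^r$. It would be interesting to know whether these surfaces change the rate.

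\appendix
\section{Appendix}

\subsection{On the growth of the Eisenstein series in vertical strips}\label{app:growth}

We prove (\ref{growth}). Put
\[
q(u)=(u^2-1)\zeta^*(1+u),\qquad E^\sharp(\lambda)=E_B(\tau,\lambda)\prod_{\beta>0}q(\lambda\cdot\beta).
\]
By (E1), $E^\sharp$ is Weyl invariant. It is known to be entire \cite[Proposition 1.7]{HS}. We first show that, for fixed $\tau$, it is bounded whenever $\Re\lambda$ is bounded. The convexity argument goes back to Selberg and to \cite[Appendix I]{La}.

Write $E^{(1)}(z,u)$ for $E_B$ in genus one. Classically, $q(u)E^{(1)}(z,u)$ is entire, even in $u$, and bounded in vertical strips. For $u_0>1$ the three lines theorem gives
\begin{equation}\label{rankone}
|q(u)E^{(1)}(z,u)|\le C(u_0)\,E^{(1)}(z,u_0),\qquad|\Re u|\le u_0,
\end{equation}
where $C(u_0)=\sup_t|q(u_0+it)|$ does not depend on $z$.

Let $\beta$ be simple, and in $E_B$ sum first over the copy of $SL(2,\ZZ)$ attached to $\beta$. Each term of the remaining sum is a product of two factors. One is $E^{(1)}(z_\gamma,\lambda\cdot\beta)$ for some $z_\gamma\in\HH_1$. The other is a monomial in $\vec v(\gamma\tau)$ whose exponent depends only on the component of $\lambda$ orthogonal to $\beta$.

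Let $\lambda^0$ be a real point of the cone of convergence, and let $\Re\lambda$ lie on the segment joining $\lambda^0$ to its reflection in $\beta^\perp$. By (\ref{rankone}) with $u_0=\lambda^0\cdot\beta$, the series for $q(\lambda\cdot\beta)E_B(\tau,\lambda)$ is dominated by the series for $C(u_0)E_B(\tau,\lambda^0)$. The other factors $q(\lambda\cdot\beta')$ are bounded, because $\Re\lambda\cdot\beta'>1$ at both ends of the segment.

Now let $\lambda^0$ range over a small open ball, and $\beta$ over the simple coroots. The segments and their Weyl images fill a connected open set $S$, and $E^\sharp$ is holomorphic and bounded on $S+i\RR^g$. By Bochner's tube theorem \cite[Theorem 2.5.10]{Ho}, holomorphic functions on this tube extend to the tube over the convex hull of $S$. Applying this also to $1/(E^\sharp-c)$ shows that $E^\sharp$ takes no new values there. As the ball varies these hulls exhaust $\RR^g$, which proves the boundedness.

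On the line $\lambda_s$ the level zero factors $q(\lambda_s\cdot\beta)$ are nonzero constants. Let
\[
G(s)=\prod_{\beta\text{ of positive level}}(\lambda_s\cdot\beta)\,q(\lambda_s\cdot\beta),
\]
an entire function of order one. Then $G(s)E(\tau,s)$ is entire and grows polynomially in vertical strips. By Hadamard's minimum modulus theorem, $|G(s)|\ge e^{-R^2}$ on a sequence of circles $|s|=R\to\infty$.

Write $Z=Z_\infty Z_0$, where $Z_0$ is (\ref{Z}) with $\zeta$ in place of $\zeta^*$. By (\ref{poles}) there is a polynomial $p$ with real zeros, independent of $\tau$, such that
\[
\Psi(s)=p(s)Z_0(s)E(\tau,s)
\]
is holomorphic on the strip $-1\le\Re s\le\kappa+1$. On the right edge,
\begin{equation}\label{edge}
|\Psi(s)|\le C|s+2|^AE(\tau,\kappa+1),
\end{equation}
with $C$ and $A$ independent of $\tau$. The same holds on the left edge, by (\ref{fe}) and Stirling's formula for $Z_\infty(\kappa-s)/Z_\infty(s)$. On the arcs of the above circles inside the strip, $\Psi=O_\tau(e^{2R^2})$. Apply the maximum principle to $\Psi(s)(s+2)^{-A}e^{-\eta s^4}$, and let first $R\to\infty$ and then $\eta\to0^+$. This gives (\ref{edge}) in the whole strip.

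It remains to divide by $Z_0$. By \cite[Theorems 9.2 and 9.6(B)]{Ti}, for $-1\le\Re u\le2$ and large $|\Im u|$,
\[
\log|\zeta(u)|=\sum_{|\Im(u-\rho)|\le1}\log|u-\rho|+O(\log|u|),
\]
and the sum has $O(\log|u|)$ terms. For $\Re u\ge\Theta+\eps$ each term is at least $\log\eps$. So $1/Z_0(s)$ is polynomially bounded for $\Re s\ge\sigma_0+\eps$, and (\ref{growth}) follows.

\subsection{$g=2,3,4$ examples}

For $r=1$ there are no secondary terms, and the exponent is $g-\Theta/2$. For $r\ge2$, (\ref{alpha}) and (\ref{Mexplicit}) give the following table.
\[
\begin{array}{c|c|c|c|l}
(g,r)&\text{secondary terms}&\alpha_{g,r}&\alpha^*_{g,r}&\text{proved on}\\ \hline
(2,2)&v^{1/2}&1-\Theta/4&7/8&\cA_2,\ \cM_2\\
(3,2)&v^{1/2},\ v&3/2-\Theta/4&11/8&\cA_3,\ \cM_3\\
(3,3)&v^{1/2}&3/2-\Theta/4&11/8&\cA_3,\ \text{Petri general curves}\\
(4,2)&v^{1/2},\ v^{3/2}&2-\Theta/4&15/8&\cA_4,\ \cM_4\\
(4,3)&v^{1/2},\ v,\ v\log v&2-\Theta/2&7/4&\cA_4,\ \text{Petri general curves}\\
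(4,4)&v^{1/2},\ v&3/2-\Theta/4&11/8&\cA_4
\end{array}
\]
For $(g,r)=(2,2)$ we have $Z(s)=\zeta^*(2s)\zeta^*(4s-2)$, and the real poles of $E$ are $3/2$ and $1$. This agrees with the genus two Siegel Eisenstein series as described in \cite{FP}.

Critical points do occur for $g=r=3$. On the curve $y^2=x^8+14x^4+1$, the differentials
\[
(1-x^2)\frac{dx}{y},\qquad i(1+x^2)\frac{dx}{y},\qquad 2x\frac{dx}{y}
\]
have squares which add up to zero. The octahedral symmetry of the curve acts on this basis irreducibly and by unitary matrices. By Schur's lemma the three differentials are orthogonal and have equal norms. After rescaling they therefore come from an orthonormal frame, and (\ref{rauch}) vanishes for that frame. So for $r=3$ the argument of Section \ref{sec:schottky} does need a restriction on the support.

\begin{thebibliography}{99}
\bibitem{Za} D. Zagier, \emph{Eisenstein series and the Riemann zeta-function}, in Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981.
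\bibitem{Sa} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. 34 (1981).
\bibitem{CC1} S. L. Cacciatori and M. Cardella, \emph{Equidistribution rates, closed string amplitudes, and the Riemann hypothesis}, arXiv:1007.3717.
\bibitem{CC2} S. L. Cacciatori and M. Cardella, \emph{Uniformization, unipotent flows and the Riemann hypothesis}, arXiv:1102.1201.
\bibitem{CC3} S. L. Cacciatori and M. Cardella, \emph{Eluding SUSY at every genus on stable closed string vacua}, arXiv:1102.5276.
\bibitem{FP} I. Florakis and B. Pioline, \emph{On the Rankin--Selberg method for higher genus string amplitudes}, arXiv:1602.00308.
\bibitem{Es} S. Estala-Arias, \emph{Distribution of cusp sections in the Hilbert modular orbifold}, J. Number Theory 155 (2015).
\bibitem{DKL} K. Dabbs, M. Kelly and H. Li, \emph{Effective equidistribution of translates of maximal horospherical measures in the space of lattices}, arXiv:1604.04341.
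\bibitem{Ed} S. Edwards, \emph{On the rate of equidistribution of expanding translates of horospheres in $\Gamma\backslash G$}, Comment. Math. Helv. 96 (2021).
\bibitem{DP} C. Dru\c{t}u and N. Peyerimhoff, \emph{Effective equidistribution of expanding horospheres in the locally symmetric space $SO(d)\backslash SL(d,\RR)/SL(d,\ZZ)$}, arXiv:2001.07693.
\bibitem{La} R. P. Langlands, \emph{On the Functional Equations Satisfied by Eisenstein Series}, Lecture Notes in Math. 544, Springer, 1976.
\bibitem{Ya} T. Yamazaki, \emph{Rankin--Selberg method for Siegel cusp forms}, Nagoya Math. J. 120 (1990).
\bibitem{He} D. G. Hegde, \emph{Poles of unramified degenerate Eisenstein series}, arXiv:2401.13093.
\bibitem{OA} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 2026, github.com/openai/math.
\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.
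\bibitem{Gi} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982).
\bibitem{Ko} Y. Komori, \emph{Functional equations for Weng's zeta functions for $(G,P)/\mathbb Q$}, arXiv:1011.4582.
\bibitem{KKS} H. Ki, Y. Komori and M. Suzuki, \emph{On the zeros of Weng zeta functions for Chevalley groups}, arXiv:1011.4583.
\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge University Press, 1995.
\bibitem{GMRV} M. B. Green, S. D. Miller, J. G. Russo and P. Vanhove, \emph{Eisenstein series for higher-rank groups and string theory amplitudes}, arXiv:1004.0163.
\bibitem{Ra} H. E. Rauch, \emph{A transcendental view of the space of algebraic Riemann surfaces}, Bull. Amer. Math. Soc. 71 (1965).
\bibitem{Fo} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).
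\bibitem{Se} A. Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. 20 (1956).
\bibitem{Fa} J. D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{HS} H. Halawi and A. Segal, \emph{Poles, residues and Siegel--Weil identities of degenerate Eisenstein series on split exceptional groups of type $E_n$}, arXiv:2312.01686.
\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\end{thebibliography}

\end{document}
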